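\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}

\begin{document}

\title[Auslander-Reiten components of isolated singularities]{Auslander-Reiten components of Gorenstein isolated singularities in higher dimension}
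\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shapes of all stable Auslander-Reiten components of Cohen-Macaulay modules over an isolated complete intersection singularity of dimension $d\ge 2$. Unless the ring has finite Cohen-Macaulay type, each component is $\Z A_\infty$ or a tube of rank at most two. This extends a theorem of Dieterich from hypersurfaces to arbitrary codimension.

For any Gorenstein isolated singularity of infinite type and dimension $d\ge3$, we show that some component has finitely many $\tau$-orbits if and only if the singularity category has a $(d-1)$-cluster tilting object of wild hereditary type. We also prove a version of Webb's theorem with no assumption on the growth of resolutions, and we give toric threefolds having a component with infinitely many $\tau$-orbits which is neither $\Z A_\infty$ nor a tube.
\end{abstract}

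\maketitle

\section{Introduction}

Which translation quivers occur as components of an Auslander-Reiten quiver is one of the basic problems of representation theory. For group algebras, Webb \cite{We} reduced the possibilities to a short list, and Erdmann \cite{Er} proved that in a wild block only $\Z A_\infty$ and tubes remain. Kerner and Zacharia \cite{KZ} obtained restrictions of the same kind for modules of finite complexity over self-injective algebras.

By Auslander \cite{Au2}, the maximal Cohen-Macaulay (CM) modules over a complete Cohen-Macaulay isolated singularity have almost split sequences, so the problem makes sense for them too. Dieterich \cite{Di} solved it for hypersurfaces: outside finite CM type, all stable components are tubes. The essential point is that the Auslander-Reiten translation $\tau$ is periodic, so that the results of Happel-Preiser-Ringel \cite{HPR} apply. The translation is also periodic for Gorenstein surfaces. For other Gorenstein rings of dimension at least three it is not, and new shapes appear. For instance, the singularity category of the third Veronese subring of $\mathbb{C}[[x,y,z]]$ is the cluster category of the quiver with three parallel arrows \cite{IY,KR}, see also \cite{KMV,Han}. To our knowledge, the shapes had not been determined even for complete intersections of codimension two.

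Throughout, $k$ is an algebraically closed field of any characteristic, and $(R,\mm)$ is a complete local Gorenstein $k$-algebra with residue field $k$ and dimension $d\ge2$. We assume that $R$ is not regular and has an isolated singularity. We write $\CC=\underline{\CM}\,R$ for the stable category of CM modules. A \emph{component} means a connected component of the Auslander-Reiten quiver of $\CC$, and a \emph{tube of rank $r$} is the translation quiver $\Z A_\infty/\langle\tau^r\rangle$.

Our first result solves the problem for complete intersections.

\begin{theorem}[Theorem~\ref{thm:ci}]\label{A}
Let $R$ be a complete intersection of infinite CM type, and let $\Gamma$ be the component of an indecomposable non-free CM module $M$.
\begin{itemize}
\item[(a)] If $d\ge3$ and the Betti numbers of $M$ are unbounded, then $\Gamma\simeq\Z A_\infty$.
\item[(b)] Otherwise $\Gamma$ is a tube of rank one or two, and of rank one if $d$ is even.
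\end{itemize}
In particular, the middle term of an almost split sequence of CM modules has at most two non-free indecomposable summands.
\end{theorem}

Thus the Euclidean shapes and the shapes $\Z A_\infty^\infty$ and $\Z D_\infty$ of Webb's list never occur. Some condition on $d$ is needed, since $k[x,y]/(x^2,y^2)$ has a Euclidean component. The reason for the difference is that $\tau=[d-2]$ is a positive shift when $d\ge3$. A path which returns to a $\tau$-orbit then represents a Tate cohomology class of \emph{negative} degree, and long products of such classes vanish.

Next we characterize the rings which behave like the Veronese example.

\begin{theorem}[Theorem~\ref{thm:finite}]\label{B}
Let $R$ be of infinite CM type with $d\ge3$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] Some component has finitely many $\tau$-orbits.
\item[(b)] There is a $(d-1)$-cluster tilting object $T\in\CC$ such that
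$$H=\End_\CC(T\oplus T[-1]\oplus\cdots\oplus T[3-d])$$
is a product of connected wild hereditary algebras.
\end{itemize}
In this case $R$ has a non-commutative crepant resolution, and $\mm^{d-1}$ annihilates all morphisms in $\CC$.
\end{theorem}

By the recognition theorems of Keller-Reiten \cite{KR} and Hanihara \cite{Han}, condition (b) identifies $\CC$ with an orbit category of $\Db(\fmod H)$. So a single component as in (a) controls the whole singularity category.

For the remaining components we have the following statement.

\begin{theorem}[Theorem~\ref{thm:webb}, Proposition~\ref{prop:example}]\label{C}
\leavevmode
\begin{itemize}
\item[(a)] Let $R$ be of infinite CM type, and let $\Gamma$ be a component with $\mm\End_\CC(M)\ne0$ for all $M\in\Gamma$. Then $\Gamma$ is a tube, $\Z A_\infty$, $\Z A_\infty^\infty$ or $\Z D_\infty$.
\item[(b)] There are three-dimensional toric Gorenstein isolated singularities having a component with infinitely many $\tau$-orbits which is neither $\Z A_\infty$ nor a tube.
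\end{itemize}
\end{theorem}

Part (b) shows that the shapes in Theorems \ref{A} and \ref{B} do not exhaust the possibilities for general Gorenstein rings. Outside complete intersections, we do not obtain a full classification of the components with infinitely many $\tau$-orbits.

Section \ref{sec:prelim} collects the facts we need on singularity categories and mesh categories. In Section \ref{sec:paths} we relate the shape of a component to compositions along long paths. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:ci}, \ref{sec:finite} and \ref{sec:infinite}, respectively.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation. General references are \cite{Hap,Yo}. Unadorned $\Hom$ and $\End$ are taken in $\CC$, and $D$ is the $k$-dual.

\subsection{Singularity categories}
We identify $\CC$ with the singularity category $\Dsg(R)$ by \cite{Bu}, so that every finitely generated module, in particular $k$, is an object of $\CC$. The category $\CC$ is Hom-finite and Krull-Schmidt, and has the Serre functor $S=[d-1]$ by \cite{Au1,Au2}. Hence it has Auslander-Reiten triangles
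\begin{equation}\label{eq:AR}
A\longrightarrow E\longrightarrow B\xrightarrow{\ \delta\ }A[1],\qquad A=\tau B=B[d-2].
\end{equation}
Let $Z$ be indecomposable. The complex $\Hom(Z,A)\to\Hom(Z,E)\to\Hom(Z,B)$ is short exact with two exceptions: it has cokernel $k$ on the right if $Z\simeq B$, and kernel $k$ on the left if $Z\simeq B[-1]$. Dually, the exceptions for $\Hom(-,Z)$ are $Z\simeq A$ and $Z\simeq A[1]$.

The next lemma is known; compare \cite{Av,KMV} for part (b).

\begin{lemma}\label{lem:k}
\begin{itemize}
\item[(a)] For $0\ne X\in\CC$ and $i\in\Z$, both $\Hom(X,k[i])$ and $\Hom(k[i],X)$ are nonzero.
\item[(b)] If $K$ is a nonzero direct summand of $k$ in $\CC$, then $\thick K=\CC$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Represent $X$ by a CM module without free summands. Every map $X\to R^n$ has image in $\mm R^n$, so $\Hom(X,k)=\Hom_R(X,k)\ne0$. Apply this to the shifts of $X$ and use Serre duality.

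(b) For a CM module $X$, choose a system of parameters $\mathbf y$ annihilating $\End(X)$. Then $X$ is a summand in $\CC$ of the finite length module $X/\mathbf yX$. Thus $\thick k=\CC$.

If $x\in\mm\setminus\mm^2$ is a regular element, then $\mm/x\mm\simeq k\oplus\mm/(x)$, whence $k\otimes_R^{\mathbf L}R/(x)\simeq k\oplus k[1]$ in $\Db(\fmod R/(x))$. Choose a system of parameters $\mathbf x$ which is part of a minimal generating set of $\mm$, and put $\overline R=R/(\mathbf x)$. By induction, $k\otimes^{\mathbf L}_R\overline R$ is a sum of shifts of $k$. Now $\Dsg(\overline R)$ is Krull-Schmidt and $k$ is indecomposable in it. Representing $K$ by a CM module, we see that $K/\mathbf xK$ is a sum of shifts of $k$ in $\Dsg(\overline R)$. It is nonzero because $K$ is not free. Restricting scalars to $R$, we obtain $k\in\thick(K/\mathbf xK)\subset\thick K$.
\end{proof}

\subsection{Coverings and mesh categories}
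Let $\Gamma$ be a component. We identify its vertices with chosen representatives of the isomorphism classes. There are $\dim_k\rad(X,Y)/\rad^2(X,Y)$ arrows from $X$ to $Y$, so loops and multiple arrows are allowed. Fix a bijection $\sigma$ of the set of arrows which sends the arrows $X\to B$ to the arrows $\tau B\to X$.

For a tree $\Theta$ whose vertices are $2$-coloured by parities, we realize $\Z\Theta$ as follows. Its vertices are the pairs $(x,s)$ with $s\in\Z$ of the same parity as $x$, and $\tau(x,s)=(x,s-2)$. Each edge $e$ gives one arrow $e_s$ from level $s$ to level $s+1$ for every $s$, and $\sigma e_s=e_{s-1}$.

Choose $X\in\Gamma$, and let $\Theta$ be the tree of all zigzag walks $X\leftarrow\cdot\rightarrow\cdot\leftarrow\cdots$ in $\Gamma$ in which consecutive arrows are distinct. Colour a walk by the parity of its length. Each edge $e$ of $\Theta$ is labelled by an arrow $\alpha_e$ of $\Gamma$, and $e_{-1-j}\mapsto\sigma^j\alpha_e$ defines a \emph{covering}
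$$\pi:\Z\Theta\longrightarrow\Gamma.$$
This means that $\pi$ is surjective, commutes with $\tau$ and $\sigma$, and is bijective on the arrows starting, respectively ending, at each vertex. We call $\Theta$ the \emph{tree of $\Gamma$}, cf.\ \cite{Ri}. If $\Gamma\simeq\Z\Delta$, then $\Theta$ is the universal cover of the underlying graph of $\Delta$.

For a stable translation quiver $\Gamma'$, the mesh category $k(\Gamma')$ is the path category modulo the relations $\sum_\alpha\alpha\cdot\sigma\alpha$, where $\alpha$ runs over the arrows ending at a given vertex. It is graded by path length. Given a covering $\pi:\Gamma'\to\Gamma$, a \emph{Riedtmann functor} is a $k$-linear functor $F:k(\Gamma')\to\CC$ which equals $\pi$ on objects and sends each mesh to the first two morphisms of an Auslander-Reiten triangle.

Such a functor exists for $\Gamma'=\Z\Theta$. Indeed, choose morphisms $f_0(\alpha)$, indexed by the arrows of $\Gamma$, which represent bases of the spaces $\rad/\rad^2$. Suppose that $f_s$ has been chosen with this property. The $f_s(\beta)$ with $\beta$ starting at $\tau B$ form a minimal left almost split morphism. Completing it to a triangle defines $f_{s+1}(\alpha)$ for the arrows $\alpha$ ending at $B$, and these again represent bases. Define $f_s$ for $s<0$ dually, and put $F(e_s)=f_s(\pi e_s)$. If $\Gamma=\Z\Delta$ with $\Delta$ finite and acyclic, the same construction, started on $\Delta$ and performed one mesh at a time, gives a Riedtmann functor for the identity covering.

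The following lemma goes back to Riedtmann \cite{Ri} and Bongartz-Gabriel \cite{BG}. We include the argument in our setting.

\begin{lemma}\label{lem:cover}
Let $F:k(\Gamma')\to\CC$ be a Riedtmann functor. For $y\in\Gamma'$, an indecomposable $Z\in\CC$ and $j\ge-1$, it induces a bijection
$$\mathcal P_j(y):=\bigoplus_{\pi x=Z}k(\Gamma')_{\le j}(x,y)\longrightarrow\Hom(Z,\pi y)/\rad^{j+1}(Z,\pi y).$$
In particular, a nonzero path of length $j$ is sent into $\rad^j\setminus\rad^{j+1}$.
\end{lemma}

\begin{proof}
This is clear for $j\le0$, and we use induction. Let $\alpha:y_\alpha\to y$ run over the arrows ending at $y$, and put $a=(F\alpha)_\alpha$ and $b=(F\sigma\alpha)_\alpha$. Since $a$ is right almost split,
\begin{equation}\label{eq:rad}
\rad^{i+1}(Z,\pi y)=a\circ\rad^i\Big(Z,\bigoplus\nolimits_\alpha\pi y_\alpha\Big)\qquad(i\ge0).
\end{equation}
This gives surjectivity. Let $\varphi\in\mathcal P_j(y)$ satisfy $F\varphi\in\rad^{j+1}$. Its part of length zero vanishes, so $\varphi=\sum\alpha\psi_\alpha$ with $\psi_\alpha\in\mathcal P_{j-1}(y_\alpha)$. By \eqref{eq:rad} and since $b$ is a weak kernel of $a$, we have $(F\psi_\alpha)_\alpha\equiv bh$ modulo $\rad^j$ for some $h$. Choose $\eta\in\mathcal P_{j-2}(\tau y)$ with $h\equiv F\eta$ modulo $\rad^{j-1}$. Then $F(\psi_\alpha-\sigma\alpha\cdot\eta)\in\rad^j$, so $\psi_\alpha=\sigma\alpha\cdot\eta$ by induction. The mesh relation gives $\varphi=0$.
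\end{proof}

We use the following standard facts on a finite connected acyclic quiver $\Delta$, see \cite{Hap}. The category $k(\Z\Delta)$ is equivalent to the component of $\Db(\fmod k\Delta)$ containing the projective modules. All sufficiently long paths vanish in it if $\Delta$ is Dynkin, and otherwise there are nonzero paths of every length. If $\Delta$ is Euclidean, then $\dim k(\Z\Delta)(\tau^jx,x)$ is unbounded in $j$, and the Coxeter transformation satisfies $(\Phi^h-1)^2=0$ for some $h>0$. A quiver which is neither Dynkin nor Euclidean is called \emph{wild}.

\section{Long paths in a component}\label{sec:paths}

In this section $\Gamma$ is a component with tree $\Theta$, and $F:k(\Z\Theta)\to\CC$ is a Riedtmann functor.

\subsection{Paths returning to an orbit}
If $\Theta'$ is a subtree of $\Theta$, then $k(\Z\Theta')$ is a quotient of $k(\Z\Theta)$. Hence a path which is nonzero in $k(\Z\Theta')$ is nonzero in $k(\Z\Theta)$.

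\begin{lemma}\label{lem:trees}
\begin{itemize}
\item[(a)] Every path is nonzero in $k(\Z A_\infty^\infty)$.
\item[(b)] If $\Theta$ is neither a finite Dynkin diagram nor $A_\infty$, then some finite union of $\tau$-orbits of $\Z\Theta$ contains nonzero paths of arbitrary length.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Number the vertices of $A_\infty^\infty$ by $\Z$. Put $k$ at every vertex of $\Z A_\infty^\infty$, the scalar $1$ on the arrows over $j-1\to j$, and $(-1)^j$ on those over $j\to j-1$. This representation satisfies the mesh relations, and every path acts invertibly.

(b) The tree contains a Euclidean subtree, or is $A_\infty^\infty$, or is $D_\infty$. Only the last case remains to be treated. Let $a,b$ be the leaves, and $c_0,c_1,\dots$ the other vertices in their order. Put $k$ over $a$ and $b$, and $k^2$ with basis $v_1,v_2$ over each $c_j$. Assign
$$v_1\ \text{to}\ a\to c_0,\qquad v_2^*\ \text{to}\ c_0\to a,\qquad v_2\ \text{to}\ b\to c_0,\qquad v_1^*\ \text{to}\ c_0\to b.$$
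Assign the identity to $c_{j-1}\to c_j$, and $(-1)^j(v_1v_2^*+v_2v_1^*)$ to $c_j\to c_{j-1}$. The mesh relations hold, and each path over $a\to c_0\to b\to c_0\to a$ acts as the identity. Concatenating such paths proves the assertion.
\end{proof}

\begin{proposition}\label{prop:tri}
\begin{itemize}
\item[(a)] If $\Theta$ is a finite Dynkin diagram, then $R$ has finite CM type.
\item[(b)] If $\Theta=A_\infty$, then $\Gamma$ is $\Z A_\infty$ or a tube.
\item[(c)] In all other cases there is $M\in\Gamma$ such that, for every $n$, one can find even integers $j_0>\dots>j_n$ and radical morphisms
$$\tau^{j_0}M\longrightarrow\tau^{j_1}M\longrightarrow\cdots\longrightarrow\tau^{j_n}M$$
with nonzero composition.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $M\in\Gamma$. Long paths vanish in $k(\Z\Theta)$, so \eqref{eq:rad} gives $\rad^j(-,M)=0$ for large $j$. By Lemma \ref{lem:cover}, the indecomposable objects $Z$ with $\Hom(Z,M)\ne0$ form a finite subset $\mathcal Z(M)$ of $\Gamma$. By Lemma \ref{lem:k}(a), this set contains a summand of $k[i]$ for every $i$. Hence $\Gamma$ contains a summand $K$ of a shift of $k$ with $K[m]\simeq K$ for some $m>0$. By Lemma \ref{lem:k}(b), every indecomposable object has a shift in $\mathcal Z(K)$. As $\mathcal Z(K)$ is finite and stable under $[m]$, there are finitely many indecomposable objects.

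(b) Call the $\tau$-orbits of $\Z A_\infty$ its rows. The row of a vertex is determined by its distance to the set of vertices with exactly one incoming arrow. This distance is preserved by $\pi$, so $\pi$ only identifies vertices in the same row. A vertex has at most one immediate predecessor in each row. Thus $\pi x=\pi\tau^rx$ for one vertex $x$ implies the same equality for all vertices, and the assertion follows.

(c) The paths in Lemma \ref{lem:trees}(b) lie in finitely many $\tau^2$-orbits of $\Z\Theta$, so one of these orbits is visited an unbounded number of times. Cut the paths at their visits to this orbit, apply $F$, and use Lemma \ref{lem:cover}.
\end{proof}

We recover the known description of periodic components, cf.\ \cite{HPR,Di,Li}.

\begin{corollary}\label{cor:periodic}
If $R$ has infinite CM type and $\Gamma$ has a $\tau$-periodic vertex, then $\Gamma$ is a tube.
\end{corollary}

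\begin{proof}
Since $\Gamma$ is connected and locally finite, every $\tau$-orbit is finite. The endomorphism algebra of the sum of the objects in an orbit has nilpotent radical. This excludes case (c) of Proposition \ref{prop:tri}.
\end{proof}

\subsection{Non-periodic components}
The next statement is a version of Zhang's theorem \cite{Zh}. We say that $\Sigma\subset\Gamma$ is a \emph{half} of $\Gamma$ if it is nonempty, is closed under successors, and contains no entire $\tau$-orbit.

\begin{lemma}\label{lem:section}
Assume that $R$ has infinite CM type and that $\Gamma$ is not a tube. Then the end points of the paths starting at a given vertex form a half of $\Gamma$. For every half $\Sigma$, the full subquiver $\Delta$ on $\Sigma\setminus\tau^{-1}\Sigma$ is acyclic, and $\Gamma\simeq\Z\Delta$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:periodic}, no vertex is periodic. We claim that there is no path $X_0\to\cdots\to X_\ell=\tau^jX_0$ with $\ell>0$ and $j\ge0$.

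Otherwise take one with $\ell$ minimal, and extend it to a doubly infinite path by $X_{i+\ell}=\tau^jX_i$. Suppose that $X_i=\tau X_{i+2}$ for some $i$. For $\ell\le2$ this gives a periodic vertex. For $\ell>2$ it gives the shorter path from $X_{i+2}$ to $X_{i+\ell}=\tau^{j+1}X_{i+2}$. Both are impossible, so a lift of our path to $\Z\Theta$ projects onto a subtree $L\simeq A_\infty^\infty$. Follow the lift from $X_0$ for $n\ell$ steps, and then go back and forth $nj$ times over an edge of $L$. The resulting path ends over $X_0$, and it is nonzero by Lemma \ref{lem:trees}(a). By Lemma \ref{lem:cover}, infinitely many of the spaces $\rad^i(X_0,X_0)/\rad^{i+1}(X_0,X_0)$ are nonzero. This contradicts Hom-finiteness and proves the claim.

By Proposition \ref{prop:tri}(a), $\Gamma$ has arrows. Hence for any $X,Y\in\Gamma$ there are paths from $X$ to $\tau^{-1}X$ and to $\tau^{-j}Y$ for $j\gg0$. Together with the claim, this proves the first assertion. It also shows that a half $\Sigma$ has a first vertex in each orbit. Each $\sigma$-orbit of arrows is a doubly infinite path alternating between two $\tau$-orbits, which are distinct by the claim. Its vertices in $\Sigma$ form a terminal segment, so exactly one of its arrows lies in $\Delta$. Therefore $\Gamma\simeq\Z\Delta$, and $\Delta$ is acyclic by the claim.
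\end{proof}

A function $w:\Gamma\to\Z_{\ge0}$ is \emph{subadditive} if $w(\tau B)+w(B)\ge\sum_{X\to B}w(X)$ for all $B$, the sum being over the arrows ending at $B$. It is \emph{additive} if equality always holds.

\begin{lemma}\label{lem:growth}
Assume that $\Theta$ has a finite wild subtree. For every $Y\in\Gamma$ there are $Z_1,\dots,Z_q\in\Gamma$ and $\varepsilon>0$ such that
$$\sum_{i=1}^q\big(w(\tau^jZ_i)+w(\tau^{-j}Z_i)\big)\ge\varepsilon j\,w(Y)$$
for all $j\ge1$ and all subadditive functions $w$.
\end{lemma}

\begin{proof}
Let $Y=\pi(y,s_0)$, and choose a finite wild subtree $\Theta'$ containing $y$. Its adjacency matrix has a positive eigenvector $v$ with eigenvalue $\lambda>2$. Put $\phi(s)=\sum v(x)\,w(\pi(x,s))$, where $x$ runs over the vertices of $\Theta'$ with the parity of $s$. Subadditivity gives $\phi(s-1)+\phi(s+1)\ge\lambda\phi(s)$. Thus $\phi$ is nonnegative and convex, and
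$$\phi(s_0-2j)+\phi(s_0+2j)\ge2j(\lambda-2)\phi(s_0)\ge2j(\lambda-2)v(y)w(Y).$$
Take for the $Z_i$ the objects $\pi(x,s_0)$ with $x\in\Theta'$.
\end{proof}

The lemma applies to $\Gamma=\Z\Delta$ for a finite wild quiver $\Delta$. Indeed, either $\Theta=\Delta$, or $\Delta$ properly contains a cycle. In the second case $\Theta$ properly contains $A_\infty^\infty$, and so has a finite wild subtree.

\section{Complete intersections}\label{sec:ci}

In this section $R$ is a complete intersection of codimension $c$. Our aim is the following result.

\begin{theorem}\label{thm:ci}
Assume that $R$ has infinite CM type, and let $\Gamma$ be the component of $M$. If $d\ge3$ and $M$ has unbounded Betti numbers, then $\Gamma\simeq\Z A_\infty$. Otherwise $\Gamma$ is a tube of rank at most two, and of rank one if $d$ is even.
\end{theorem}

Recall that $\Db(\fmod R)$ carries cohomology operators $\chi_1,\dots,\chi_c:\mathrm{id}\to[2]$. They are natural transformations compatible with the shift, and $\Ext^*_R(X,k)$ is a finitely generated $R[\chi_1,\dots,\chi_c]$-module for every $X$, see \cite{Gu1,Ei,AS}. They induce natural transformations on $\CC$.

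The next two lemmas are in the spirit of the vanishing theorems for products in negative Tate cohomology of Benson-Carlson \cite{BC} and Avramov-Veliche \cite{AV}. They need no assumption on the depth of the cohomology.

\begin{lemma}\label{lem:koszul}
Let $Z_c\xrightarrow{v_c}\cdots\xrightarrow{v_2}Z_1\xrightarrow{v_1}Z_0$ be morphisms in $\CC$, and let $e\ge1$. If $\chi_i^e\circ v_i=0$ for $1\le i\le c$, then $v_1v_2\cdots v_c=0$.
\end{lemma}

\begin{proof}
Starting from $M_0=Z_0$, form triangles
$$M_i\longrightarrow M_{i-1}\xrightarrow{\ \chi_i^e\ }M_{i-1}[2e]\longrightarrow M_i[1]$$
in $\Db(\fmod R)$. By the long exact sequences, $\Ext^*_R(M_i,k)$ is annihilated by powers of $\chi_1,\dots,\chi_i$. Finite generation shows that $\Ext^*_R(M_c,k)$ is bounded. So $M_c$ is perfect, and it is zero in $\CC$.

We show by induction that $v_1\cdots v_i$ lifts to a morphism $w_i:Z_i\to M_i$, starting with $w_0=\mathrm{id}$. By naturality,
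$$\chi_i^e\circ w_{i-1}v_i=w_{i-1}[2e]\circ\chi_i^e\circ v_i=0,$$
so $w_{i-1}v_i$ lifts to $M_i$. For $i=c$ we obtain the assertion.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $M\in\CC$ satisfy $(\rad\End M)^N=0$. If $a_0\ge a_1\ge\dots\ge a_{cN}$, then every chain of radical morphisms
$$M[2a_0]\xrightarrow{u_1}M[2a_1]\xrightarrow{u_2}\cdots\xrightarrow{u_{cN}}M[2a_{cN}]$$
has zero composition.
\end{lemma}

\begin{proof}
Regard $u_l$ as an element of degree $-2e_l$ of the ring $\bigoplus_{a\in\Z}\Hom(M,M[2a])$, where $e_l=a_{l-1}-a_l\ge0$. Each $\chi_i$ is central in this ring. The element $\chi_i^{e_l}u_l$ has degree zero and factors through $u_l$, so it belongs to $\rad\End M$. Hence a product of $N$ consecutive $u_l$ is annihilated by a power of each $\chi_i$. Divide the chain into $c$ such products and apply Lemma \ref{lem:koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
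We have $\tau^j=[j(d-2)]$ with $d-2\ge0$. Therefore Lemma \ref{lem:negative} excludes case (c) of Proposition \ref{prop:tri}. Case (a) is excluded by assumption, so $\Gamma$ is $\Z A_\infty$ or a tube.

If $d=2$, then $\tau$ is the identity. Let $d\ge3$. If $M$ is $\tau$-periodic, then it is periodic under the syzygy functor, and its Betti numbers are bounded. Conversely, a CM module over a complete intersection with bounded Betti numbers satisfies $M[2]\simeq M$ by Eisenbud \cite{Ei}. Then $\tau^2M\simeq M$, and $\tau M\simeq M$ if $d$ is even.
\end{proof}

\section{Components with finitely many $\tau$-orbits}\label{sec:finite}

In this section $R$ is again an arbitrary Gorenstein isolated singularity, of infinite CM type and with $d\ge3$. Recall that $T\in\CC$ is \emph{$(d-1)$-cluster tilting} if
$$\add T=\{Y\in\CC\mid\Hom(T,Y[i])=0\ \text{for}\ 1\le i\le d-2\}.$$
The dual condition follows by Serre duality.

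\begin{theorem}\label{thm:finite}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] Some component $\Gamma$ has finitely many $\tau$-orbits.
\item[(b)] There is a $(d-1)$-cluster tilting object $T$ such that $H=\End(\bigoplus_{i=0}^{d-3}T[-i])$ is a product of connected wild hereditary algebras.
\end{itemize}
In this case $\Gamma\simeq\Z\Delta$ for a finite wild quiver $\Delta$, the ring $R$ has a non-commutative crepant resolution, and $\mm^{d-1}$ annihilates all morphisms in $\CC$.
\end{theorem}

In the next two subsections we fix $\Gamma$ as in (a). A tube has infinitely many orbits, so Lemma \ref{lem:section} gives $\Gamma=\Z\Delta$ with $\Delta$ finite, connected and acyclic. Let $\overline\Gamma$ be the union of the components $\Gamma[i]$ for $i\in\Z$.

\subsection{The type of the component}

\begin{lemma}\label{lem:wild}
The quiver $\Delta$ is wild.
\end{lemma}

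\begin{proof}
It is not Dynkin by Proposition \ref{prop:tri}(a). Suppose that it is Euclidean, and put
$$b(X)=\sum_{i=0}^{d-3}\dim\Hom(X,k[i])\qquad(X\in\Gamma).$$
Every $\dim\Hom(X,k[i])$ with $i\in\Z$ is a term of exactly one $b(\tau^jX)$. The function $b$ is additive on all but finitely many meshes. Since $(\Phi^h-1)^2=0$, the numbers $b(\tau^jX)$ grow at most linearly in $|j|$.

\emph{Case 1: $\Gamma$ contains a summand of a shift of $k$.} By Lemma \ref{lem:k}(b), the Betti numbers of $k$ grow at most linearly. A local ring whose residue field has polynomially bounded Betti numbers is a complete intersection \cite{Gu2}. This contradicts Theorem \ref{thm:ci}.

\emph{Case 2: it does not.} Then $b$ is additive everywhere, so $j\mapsto b(\tau^{hj}X)$ is an affine function on $\Z$. Being nonnegative, it is constant. Thus $\dim\Hom(X[i],Y)$ is bounded in $i$ for $Y=k$, and hence for all $Y\in\thick k=\CC$. But $\dim\Hom(\tau^jX,X)\ge\dim k(\Z\Delta)(\tau^jX,X)$ by Lemma \ref{lem:cover}, and the right side is unbounded.
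\end{proof}

\subsection{Morphisms between shifts of the component}
Put $\rad^\infty=\bigcap_j\rad^j$ and $P=\Hom/\rad^\infty$. By Lemma \ref{lem:cover}, $P$ vanishes between different components, and on each component of $\overline\Gamma$ it is the morphism space of the mesh category. Let $I(X,Y)\subset\Hom(X,Y)$ be the annihilator of $\rad^\infty(Y,SX)$ under the Serre pairing. Then $I$ is an ideal of $\CC$, and
$$I(X,Y)\simeq DP(Y,SX)$$
functorially in both variables.

\begin{lemma}\label{lem:N}
On $\add\overline\Gamma$ we have $I\subset\rad^\infty$. In each variable, the bifunctor $N=\rad^\infty/I$ sends the Auslander-Reiten triangles of $\overline\Gamma$ to short exact sequences.
\end{lemma}

\begin{proof}
Let $Z,B\in\overline\Gamma$, and evaluate the functors on $A\to E\to B$ from \eqref{eq:AR}. As $\Delta$ is not Dynkin, the component $\Z\Delta$ of $\Db(\fmod k\Delta)$ is disjoint from its shifts. Hence the only cohomology of
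$$P(Z,A)\to P(Z,E)\to P(Z,B)$$
is a copy of $k$ on the right when $Z=B$. The dual statement for $P(-,SZ)$ shows that the only cohomology of
$$I(Z,A)\to I(Z,E)\to I(Z,B)$$
is a copy of $k$ on the left when $A=SZ$, that is, when $Z=B[-1]$. In particular $I(Z,E)\to I(Z,B)$ is always surjective. Iterating this gives $I\subset\rad^\infty$.

Comparing the complexes for $\Hom$ and $P$, we find that the complex for $\rad^\infty$ also has as its only cohomology a copy of $k$ on the left when $Z=B[-1]$. The inclusion of $I$ is injective on the left kernels, so it is a quasi-isomorphism. Thus the complex for $N(Z,-)$ is exact. The first variable is treated dually.
\end{proof}

The key step is that $N$ vanishes. The argument adapts Kerner's proof \cite{Ke} that $\Hom(U,\tau^{-j}V)=0$ for $j\gg0$ when $U,V$ are regular modules over a wild hereditary algebra.

\begin{proposition}\label{prop:hom}
For all $X,Y\in\overline\Gamma$ we have
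$$\dim\Hom(X,Y)=\dim P(X,Y)+\dim P(Y,X[d-1]).$$
\end{proposition}

\begin{proof}
We have to show $N=0$. Let $\Gamma'$ be a component of $\overline\Gamma$, and $\Delta'\subset\Gamma'$ a shift of $\Delta$. It suffices to treat $N$ on $\Gamma'\times\Gamma$. Put $\Gamma^+=\bigcup_{t\ge0}\tau^{-t}\Delta$ and $\Gamma^-=\bigcup_{t\ge0}\tau^{t}\Delta$.

\emph{Step 1.} Let $X,X'\in\Delta'$ and $j\ge1$, and let $f:\tau^jX'\to\tau^{-j}X$ be a morphism. Through a Riedtmann functor, $f$ induces a morphism of representations of $k(\Gamma)$
$$f^*:U=N(\tau^{-j}X,-)\longrightarrow V=N(\tau^jX',-).$$
We construct a representation $W$ of $k(\Gamma)$. On $\Delta$, let it be the image of $f^*$. Moving away from $\Delta$ one mesh at a time, put
\begin{align*}
W(B)&=\operatorname{Cok}\Big(W(\tau B)\to\bigoplus_{Z\to B}W(Z)\Big)&&\text{for }B\in\tau^{-1}\Gamma^+,\\
W(\tau B)&=\operatorname{Ker}\Big(\bigoplus_{Z\to B}W(Z)\to W(B)\Big)&&\text{for }B\in\Gamma^-.
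\end{align*}
Every mesh occurs in one of these two formulas, so $w=\dim W$ is subadditive. By Lemma \ref{lem:N}, both $U$ and $V$ are short exact on meshes. Therefore the surjection $U\to W$ on $\Delta$ extends to a surjection on $\Gamma^+$, and the injection $W\to V$ on $\Delta$ extends to an injection on $\Gamma^-$.

\emph{Step 2.} Let $Y\in\Delta$, and take $Z_i$ and $\varepsilon$ from Lemma \ref{lem:growth}. For large $j$ we have $\tau^{-j}Z_i\in\Gamma^+$ and $\tau^jZ_i\in\Gamma^-$. Since $\tau$ is an autoequivalence, Step 1 gives
\begin{align*}
w(\tau^{-j}Z_i)&\le\dim N(\tau^{-j}X,\tau^{-j}Z_i)=\dim N(X,Z_i),\\
w(\tau^{j}Z_i)&\le\dim N(\tau^{j}X',\tau^{j}Z_i)=\dim N(X',Z_i).
\end{align*}
Thus $\varepsilon j\,w(Y)$ is bounded independently of $j$ and $f$. As $\Delta$ and $\Delta'$ are finite, we can fix $j$ such that $w(Y)=0$ for all $X,X'\in\Delta'$, all $Y\in\Delta$ and all $f$. In other words, all the maps
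$$f^*:N(\tau^{-j}X,Y)\longrightarrow N(\tau^jX',Y)$$
are zero.

\emph{Step 3.} For each triangle \eqref{eq:AR} in $\Gamma'$, the map $N(B,Y)\to N(E,Y)$ is injective. Applying this repeatedly, until the quiver $\tau^j\Delta'$ is reached, embeds $N(\tau^{-j}X,Y)$ into a direct sum of spaces $N(\tau^jX',Y)$ by maps of the form $f^*$. By Step 2, $N(\tau^{-j}X,-)$ vanishes on $\Delta$. By exactness on meshes it vanishes on $\Gamma$. Applying the powers of $\tau$ completes the proof.
\end{proof}

\subsection{The cluster tilting object}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Assume (a). Let $r\ge1$ be minimal with $\Gamma[r]=\Gamma$. Then $d-2=rm$ for some $m\ge1$, and $g=[-r]$ is an automorphism of $\Gamma$ with $g^m=\tau^{-1}$. Take a half $\Sigma_0$ of $\Gamma$ and put $\Sigma=\bigcup_{i=0}^{m-1}g^i\Sigma_0$. This is a half with $g\Sigma\subset\Sigma$. By Lemma \ref{lem:section} we may take $\Delta=\Sigma\setminus\tau^{-1}\Sigma$, and $\Delta$ is wild by Lemma \ref{lem:wild}. Define
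$$T=\bigoplus_{X\in\Sigma\setminus g\Sigma}X.$$
The vertices of $\Delta$ are the indecomposable summands of $T\oplus gT\oplus\dots\oplus g^{m-1}T$.

\emph{Step 1: Rigidity.} We have $P(T,T[i])=0$ for all $i>0$. Indeed, if $r\nmid i$, then $T[i]$ lies in another component. If $r\mid i$, then its summands lie outside $\Sigma$, which is closed under successors. Proposition \ref{prop:hom} now gives
$$\Hom(T,T[i])=P(T,T[i])\qquad\text{for }i\le d-2.$$
In particular $\Hom(T,T[i])=0$ for $1\le i\le d-2$. The summands of $\bigoplus_{i=0}^{d-3}T[-i]$ form the quivers $\Delta,\Delta[-1],\dots,\Delta[1-r]$, which lie in distinct components. So $H$ is a product of $r$ copies of the path algebra of $\Delta$.

\emph{Step 2.} Let $Y$ be indecomposable with
\begin{equation}\label{eq:perp}
\Hom(T,Y[i])=0\qquad\text{for }1\le i\le d-2.
\end{equation}
We show that either $Y\in\add T$, or $\Hom(T[i],Y)=0$ for all $i\in\Z$. Note that \eqref{eq:perp} says that $\Hom(-,Y[j])$ vanishes on $\Delta$ for $1\le j\le r$.

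If $Y\notin\overline\Gamma$, these functors are short exact on meshes, so they vanish on $\Gamma$. Hence $\Hom(-,Y)$ vanishes on $\overline\Gamma$, which gives the second alternative.

Let $Y\in\overline\Gamma$, and choose $1\le j,j'\le r$ with $Y[j],Y[-j']\in\Gamma$. In $k(\Z\Delta)$, each vertex of $\Sigma$ receives a nonzero morphism from $\Delta$, as it corresponds to a preprojective module. Hence $Y[j]\notin\Sigma$. By Serre duality, $\Hom(Y,T[i])=0$ for $1\le i\le d-2$, so $\Hom(Y[-j'],-)$ vanishes on $g^{1-m}\Delta=\tau g\Delta$. Each vertex outside $g\Sigma$ has a nonzero morphism to $\tau g\Delta$, by the dual statement on preinjective modules. Hence $Y[-j']\in g\Sigma$.

If $j<r$, then $j'=r-j$ and $Y[-j']=g(Y[j])$, a contradiction. So $j=j'=r$. The two conditions now read $Y\notin g\Sigma$ and $Y\in\Sigma$, that is, $Y\in\add T$.

\emph{Step 3: Maximality.} Put $\mathcal D=\thick T$. Starting from $Y_0=k$, form triangles $T_i\to Y_i\to Y_{i+1}\to T_i[1]$ for $0\le i\le d-3$, where the first morphism is a right $\add T[i]$-approximation. By Step 1 and induction, $\Hom(T[a],Y_{i+1})=0$ for $0\le a\le i$. Thus $Y_{d-2}[2-d]$ satisfies \eqref{eq:perp}. By Step 2, $Y_{d-2}$ is the direct sum of an object of $\mathcal D$ and an object $Y'$ with $\Hom(\mathcal D,Y')=0$. We obtain a triangle
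$$K\longrightarrow k\longrightarrow Y'\longrightarrow K[1]\qquad\text{with }K\in\mathcal D.$$
The last morphism is zero by Serre duality, so $K$ is a summand of $k$. It is nonzero since $\Hom(T,k)\ne0$. Lemma \ref{lem:k}(b) gives $\mathcal D=\CC$. Hence the second alternative of Step 2 never occurs, and $T$ is $(d-1)$-cluster tilting. This proves (b).

\emph{Step 4: The remaining assertions.} The construction of Step 3, applied to an arbitrary object, shows that it is an iterated extension of objects of $\add T,\dots,\add T[d-2]$, one from each. Every indecomposable summand of $T$ has endomorphism ring $k$, so $\mm$ annihilates $\mathrm{id}_T$. Therefore $\mm^{d-1}$ annihilates the identity of every object. Moreover $R\oplus T$ is a $(d-1)$-cluster tilting CM module, so $\End_R(R\oplus T)$ is a non-commutative crepant resolution by Iyama \cite{Iy}.

Finally assume (b). Hanihara \cite{Han} proves that an algebraic $(d-1)$-Calabi-Yau triangulated category with a $(d-1)$-cluster tilting object, for which $H$ is hereditary without Dynkin blocks, is triangle equivalent to the orbit category $\Db(\fmod H)/\tau^{-1/(d-2)}[1]$. The projection to the orbit category preserves Auslander-Reiten triangles. The image of a component containing a projective $H$-module is thus a component with finitely many $\tau$-orbits.
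\end{proof}

\section{Components with infinitely many $\tau$-orbits}\label{sec:infinite}

\subsection{A version of Webb's theorem}
Webb's method rests on a $\tau$-invariant subadditive function. We obtain one by counting the summands of Koszul objects, which requires no bound on Betti numbers.

\begin{theorem}\label{thm:webb}
Let $R$ be of infinite CM type, and let $\Gamma$ be a component with $\mm\End(M)\ne0$ for all $M\in\Gamma$. Then $\Gamma$ is a tube, $\Z A_\infty$, $\Z A_\infty^\infty$ or $\Z D_\infty$.
\end{theorem}

\begin{proof}
Let $K$ be the Koszul complex on generators of $\mm$. The triangle functor $G=-\otimes_RK$ on $\CC$ has the left adjoint $-\otimes_RK^*$. Consider a triangle \eqref{eq:AR} in $\Gamma$. The ideal $\mm$ annihilates the identity of $B\otimes K\otimes K^*$ but not that of $B$. So the counit $\epsilon:B\otimes K\otimes K^*\to B$ is not a split epimorphism, and $\delta\epsilon=0$. By adjunction $G\delta=0$, whence $GE\simeq GA\oplus GB$.

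Let $w(M)$ be the number of indecomposable summands of $GM$. We have shown that $w$ is additive on $\Gamma$. It is $\tau$-invariant because $\tau$ is a shift. It is positive because $GM\otimes_R^{\mathbf L}k$ is a sum of shifts of the unbounded complex $M\otimes_R^{\mathbf L}k$. By Lemma \ref{lem:growth}, the tree $\Theta$ has no finite wild subtree.

Suppose that $\Gamma$ is not a tube. Then $d\ge3$ by Corollary \ref{cor:periodic}, and $\Gamma\simeq\Z\Delta$ by Lemma \ref{lem:section}. If $\Delta$ were finite, it would be wild by Lemma \ref{lem:wild}, and $\Theta$ would have a finite wild subtree. So $\Delta$ is infinite. It contains no cycle, since otherwise $\Theta$ would properly contain $A_\infty^\infty$. Hence $\Delta=\Theta$ is an infinite locally finite tree without finite wild subtrees, that is, $A_\infty$, $A_\infty^\infty$ or $D_\infty$.
\end{proof}

\subsection{A toric example}
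Let $k=\mathbb C$ and $p\ge6$. Grade $Q=k[a_1,a_2,b_1,b_2]$ by $\Z\times\Z/p$ with
$$\deg a_1=\deg a_2=(1,0),\qquad\deg b_1=(-1,1),\qquad\deg b_2=(-1,-1).$$
Let $R$ be the completion of $Q_{(0,0)}$ at its irrelevant ideal, and let $M_{i,j}$ be the completion of $Q_{(i,j)}$.

The ring $Q_{(0,0)}$ is the invariant ring of the three-dimensional quadric cone $k[a_sb_t\mid s,t=1,2]$ under an action of $\Z/p$ which is free outside the vertex. So $R$ is a three-dimensional isolated singularity. The ring $Q$ is the Cox ring of this toric variety. Hence the $M_{i,j}$ are pairwise non-isomorphic reflexive modules of rank one, with $\Hom_R(M_{i,j},R)=M_{-i,-j}$, and $R$ is Gorenstein since $a_1a_2b_1b_2$ has degree zero. For $|i|\le1$ the module $M_{i,j}$ is CM, being a summand of a CM module over the quadric cone. The embedding dimension of $R$ is $2p+5$. A Gorenstein ring of finite CM type is a hypersurface \cite{He}, so $R$ has infinite CM type.

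\begin{proposition}\label{prop:example}
The component of $B=M_{-1,0}$ has infinitely many $\tau$-orbits, and it is neither $\Z A_\infty$ nor a tube.
\end{proposition}

\begin{proof}
The Koszul complexes on $a_1,a_2$ and on $b_1,b_2$ give exact sequences
\begin{gather}
0\longrightarrow M_{-1,0}\longrightarrow R^2\longrightarrow M_{1,0}\longrightarrow0,\notag\\
0\longrightarrow M_{1,0}\longrightarrow M_{0,1}\oplus M_{0,-1}\longrightarrow M_{-1,0}\longrightarrow0.\label{eq:ex}
\end{gather}
The first one shows that $\tau B=B[1]=M_{1,0}$. Each nonconstant monomial of $R$ is the product of some $a_s$ and an element of $B$, so multiplication by it on $B$ factors through $R$. Thus $\End(B)=k$, and $\Ext^1_R(B,\tau B)$ is one-dimensional. The sequence \eqref{eq:ex} does not split, so it is the almost split sequence ending in $B$.

Exchanging $b_1$ and $b_2$ induces an automorphism of $R$. The resulting automorphism of the component fixes $B$ and exchanges its two immediate predecessors $M_{0,1}$ and $M_{0,-1}$. Neither $\Z A_\infty$ nor a tube has such an automorphism, because automorphisms of these quivers preserve the rows.

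Finally, $\End(M_{0,3})=R/M_{0,3}M_{0,-3}$. As $p\ge6$, every monomial of $M_{0,\pm3}$ has degree at least three in $b_1,b_2$. Hence the element $(a_1a_2b_1b_2)^2$ of $\mm^2$ does not annihilate $\End(M_{0,3})$. By Theorem \ref{thm:finite}, no component has finitely many $\tau$-orbits.
\end{proof}

\end{document}
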